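\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\O{\Omega}
\def\R{\mathbb R}
\def\L{\mathcal L}
\def\K{\mathcal K}
\def\T{\mathcal T}
\def\eps{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Lip}{Lip}

\title{\bf Domain approximation and principal eigenfunctions for nonlocal operators with a drift in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the eigenvalue problem
$$q(x)\cdot\nabla\varphi(x)+\int_\O J(x,y)\varphi(y)\,dy+a(x)\varphi(x)+\lambda\varphi(x)=0,\qquad\varphi>0,$$
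in a possibly unbounded domain $\O\subset\R^N$. For $N=1$ and a drift bounded away from zero, Coville and Hamel proved that the generalized principal eigenvalue $\lambda_p$ is the limit of its values in bounded subdomains, and that it has a positive eigenfunction. We show that both statements can fail for every $N\ge2$, and we give sharp replacements. For a given drift, the largest possible gap between $\lambda_p$ and the limit equals a growth exponent of the flow of $q$. This exponent vanishes for $N=1$, so that sign-changing drifts and heavy-tailed kernels are allowed there. In $\R^N$, for uniformly continuous potentials, it is at most $N-1$ times the uniform Lyapunov exponent of the flow, and this bound is optimal. For a nonzero constant drift in $\R^N$ and a compactly supported convolution kernel, all potentials with second-order modulus of continuity $\omega$ have a principal eigenfunction if and only if $\int_0^1r^{N-2}\omega(r)^{-1}dr=+\infty$. For smooth potentials this means $N\le3$. The main tool is a Harnack type estimate along the orbits of $q$.
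\end{abstract}

\section{Introduction}

Let $\O$ be a bounded or unbounded domain of $\R^N$, $N\ge1$. We look for a real number $\lambda$ and a positive function $\varphi$ such that
\begin{equation}\label{eq}
q(x)\cdot\nabla\varphi(x)+\int_\O J(x,y)\varphi(y)\,dy+a(x)\varphi(x)+\lambda\varphi(x)=0\quad\text{for all }x\in\O,
\end{equation}
where $q$ is a vector field, $J$ is a nonnegative kernel and $a$ is a bounded potential. We ask whether the principal eigenvalue can be computed from bounded subdomains, and whether it has an eigenfunction.

\subsection{Generalized principal eigenvalues and earlier results}

Following Berestycki, Nirenberg and Varadhan \cite{BNV}, set, for a non-empty open set $D\subset\O$,
$$\lambda_p(D):=\sup\Big\{\lambda\ \Big|\ \exists\,\varphi\in C^1(D),\ \varphi>0,\ \ q\cdot\nabla\varphi+\int_DJ(\cdot,y)\varphi(y)\,dy+(a+\lambda)\varphi\le0\text{ in }D\Big\}.$$
Such a $\varphi$ is called a test function in $D$ at level $\lambda$. The number $\lambda_p(D)$ is nonincreasing in $D$. Hence, for every sequence of bounded open sets with $\overline{\O_n}\subset\O_{n+1}$ and $\bigcup_n\O_n=\O$,
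$$\lambda_p(\O)\le\lambda_\infty:=\inf_{D\Subset\O}\lambda_p(D)=\lim_{n\to+\infty}\lambda_p(\O_n).$$

For uniformly elliptic operators the analogous inequality is an equality, and there is always a positive eigenfunction; see \cite{BR}. For nonlocal operators without a drift, a continuous eigenfunction may fail to exist even in a bounded domain \cite{C10,SZ}. We refer to \cite{BCV} for the properties of $\lambda_p$ in that case.

With a drift of fixed sign in a bounded interval, an eigenpair was constructed by Li, Coville and Wang \cite{LCW}. Our starting point is the theorem of Coville and Hamel \cite[Theorem 1.4]{CH}: \emph{if $\O$ is an interval, $q$ and $a$ are bounded and continuous, $\inf|q|>0$, and $J$ is a nondegenerate kernel of finite range, then $\lambda_p(\O)=\lambda_\infty$, and \eqref{eq} has a positive solution for this value of $\lambda$.} Tong and Zhou \cite{TZ} extended it to kernels which decay faster than every exponential, and obtained two-sided bounds on $\lambda_\infty$ for heavier tails. Scaling limits are studied in \cite{Vo}, and confining potentials in \cite{CG}. These works are one-dimensional.

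The existence results that we know for $N\ge2$ use a compact or confining setting. Velleret \cite{Ve} and Cloez, El Abdouni and Gabriel \cite{CEG} assume that $a\to-\infty$ at infinity and that the drift carries every point out of bounded sets. Liang, Zhang and Zhang \cite{LZZ} work on compact manifolds. The difficulty for bounded potentials in $\R^N$ is that the orbits of $q$ have measure zero when $N\ge2$. The integral term controls only local averages of $\varphi$, while a test function has to satisfy a differential inequality on every orbit.

\subsection{A motivation from shifting habitats in several dimensions}

A population which disperses nonlocally in a habitat moving with velocity $c\in\R^N$ is modelled by
$$\partial_tu=j*u-u+f(x-ct,u),\qquad x\in\R^N;$$
see \cite{BDNZ} for the diffusive model and \cite{C20} for the nonlocal one on the line. Linearizing at $u=0$ in the moving frame gives \eqref{eq} with $q=c$ and $a=\partial_uf(\cdot,0)-1$. A current or a wind leads to a variable field $q$. Persistence is usually deduced from the sign of the eigenvalue in a large bounded set, and extinction from a positive supersolution in the whole space. A sharp criterion of this type needs the equality $\lambda_p(\O)=\lambda_\infty$.

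\subsection{Assumptions and main results}

We make three standing assumptions.

\begin{itemize}
\item[(A1)] For every $\delta>0$ there are $r,\ell>0$ such that any $x,y\in\O$ are joined by a chain $x=z_0,z_1,\dots,z_k=y$ with $2\le k\le\ell(1+|x-y|)$, $|z_i-z_{i+1}|<\delta$, and $B(z_i,r)\subset\O$ for $0<i<k$.

\item[(A2)] $J$ is a bounded Borel function with $\sup_x\int_\O J(x,y)\,dy<+\infty$, and $x\mapsto J(x,\cdot)$ is continuous with values in $L^1(\O\cap B(0,R))$ for every $R$. There are $\kappa_0,\kappa_1,\delta_0>0$ and nonnegative Borel functions $J^\flat,J^\sharp$ such that $J=J^\flat+J^\sharp$ and
\begin{gather*}
J(x,y)\ge\kappa_0\ \text{ if }|x-y|<\delta_0,\qquad\sup_{x,y}e^{\mu|x-y|}J^\flat(x,y)<+\infty\ \text{ for all }\mu>0,\\
J^\sharp(x,y)\le\kappa_1J^\sharp(x',y')\ \text{ if }|x-x'|\le\delta_0\text{ and }|y-y'|\le\delta_0.
\end{gather*}

\item[(A3)] $a$ and $q$ are bounded and continuous. Either $q$ is locally Lipschitz, or $N=1$ and $q$ has no zero. If $\Phi_tx$ denotes the orbit of $q$ starting from $x$ and $\tau(x)$ its exit time from $\O$, then $\tau:\O\to(0,+\infty]$ is continuous.
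\end{itemize}

Condition (A1) holds for $\R^N$, all intervals, all bounded domains, half-spaces, and cylinders with bounded section. Condition (A2) allows compactly supported and Gaussian kernels ($J^\sharp=0$), as well as exponential and algebraic ones ($J^\flat=0$). The exit time is automatically continuous if $\O=\R^N$ or $N=1$. It is also continuous if $\O$ is convex and $q$ is constant, since it is then either identically $+\infty$ or finite and concave.

We write $\partial_q\varphi(x)=\frac{d}{dt}\varphi(\Phi_tx)|_{t=0}$. A \emph{solution} of \eqref{eq} is a continuous function for which $\partial_q\varphi$ exists and is continuous, and which satisfies \eqref{eq} with $\partial_q\varphi$ in place of $q\cdot\nabla\varphi$. If $N=1$ and $q$ has no zero, solutions are of class $C^1$.

The size of $\lambda_\infty-\lambda_p(\O)$ is governed by the transport part alone. For $b\in C_b(\O)$, put
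$$W_b(x,t):=\exp\int_0^tb(\Phi_sx)\,ds,\qquad I_b(x):=\int_0^{\tau(x)}W_b(x,t)\,dt\in(0,+\infty].$$
We call $b$ \emph{admissible} if
\begin{gather}
\sup_{z\in\O}\int_{\O\cap B(z,1)}I_b(y)\,dy<+\infty,\label{adm1}\\
C_K:=\sup\big\{W_b(x,t)\ |\ \Phi_sx\in K\text{ for all }s\in[0,t]\big\}<+\infty\quad\text{for every compact }K\subset\O.\label{adm2}
\end{gather}
So $W_b$ is controlled on average, and also along trapped orbits. For a class $X$ of potentials, the exponent
$$h_X(q):=\inf\big\{s\ge0\ |\ I_{b-s}\text{ is locally bounded in $\O$ for every admissible }b\in X\big\}\in[0,+\infty]$$
measures how fast $W_b$ can nevertheless grow on individual orbits. We denote by $BUC$ the class of bounded uniformly continuous functions.

\begin{theorem}\label{thm1}
Let $\O$ and $q$ satisfy {\rm(A1)} and {\rm(A3)}. Let $X=C_b(\O)$ or, if $q$ is uniformly continuous, $X=BUC(\O)$. Then
$$\sup\big\{\lambda_\infty-\lambda_p(\O)\ \big|\ a\in X,\ J\text{ satisfies {\rm(A2)}}\big\}=h_X(q).$$
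The supremum is unchanged if only smooth, radial, compactly supported convolution kernels are used. In particular, $\lambda_p(\O)=\lambda_\infty$ for all such $a$ and $J$ if and only if $h_X(q)=0$.
\end{theorem}

The next result estimates this exponent. For a bounded Lipschitz field in $\R^N$, let $\chi(q):=\lim_{t\to+\infty}t^{-1}\log\Lip(\Phi_t)\ge0$ be its uniform Lyapunov exponent. It vanishes for constant fields and shear flows.

\begin{proposition}\label{prop1}
Assume {\rm(A1)} and {\rm(A3)}.
\begin{itemize}
\item[(i)] If $N=1$, then $h_{C_b}(q)=0$.
\item[(ii)] If $\O=\R^N$ and $q$ is Lipschitz, then $h_{BUC}(q)\le(N-1)\chi(q)$. For $N\ge2$, equality holds for $q=(1,\tanh x_2,\dots,\tanh x_N)$, which has $\chi(q)=1$.
\item[(iii)] If $\O$ is convex and $q$ is constant, then $h_{BUC}(q)=0$. On the other hand, $h_{C_b}(e_1)=+\infty$ in $\R^N$ for every $N\ge2$.
\end{itemize}
\end{proposition}

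In dimension one, the equality $\lambda_p(\O)=\lambda_\infty$ therefore needs neither a sign condition on $q$ nor light tails. In $\R^N$, for Lipschitz $q$ and $a\in BUC$, one has the optimal estimate
$$\lambda_p(\R^N)\le\lambda_\infty\le\lambda_p(\R^N)+(N-1)\chi(q).$$
For the field in (ii), the proof shows that the gap can be arbitrarily close to $N-1$ with the smooth potential $a=\dv q$.

For the existence of an eigenfunction we use two more conditions.
\begin{itemize}
\item[(A4)] There is $\eps(R)\to0$ as $R\to+\infty$ such that $J^\sharp(x,y)\le\eps(R)\int_\O J(x,z)J(z,y)\,dz$ whenever $|x-y|\ge R$.
\item[(A5)] For some $R>0$, with the convention $\inf\emptyset=+\infty$,
$$\lim_{T\to+\infty}\ \inf_{\{x\,|\,\tau(x)>T\}}\int_0^Tm(x,t)\,dt=+\infty,\qquad\text{where }\ m(x,t):=\int_{S(x,t)}\frac{W_a(y,t)}{W_a(x,t)}\,dy$$
and $S(x,t):=\{y\in\O\ |\ \tau(y)>t,\ |y-x|<R,\ |\Phi_ty-\Phi_tx|<R\}$.
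\end{itemize}
Condition (A4) holds if $J^\sharp=0$. It also holds for $J=e^{-\nu|x-y|}$ in $\R^N$ with any $\nu>0$, as one sees by integrating over a tube around the segment $[x,y]$. When $q=0$, $\O$ is bounded and $a\in C(\overline\O)$, condition (A5) reduces to the known criterion $1/(\max a-a)\notin L^1(\O)$; see \cite{C10}.

\begin{theorem}\label{thm2}
Assume {\rm(A1)--(A5)}. Then $\lambda_p(\O)=\lambda_\infty$, and \eqref{eq} has a positive solution $\varphi$ for $\lambda=\lambda_p(\O)$. It satisfies $\varphi(x)\le C\min(1,\tau(x))\,e^{\mu|x|}$ for some $C,\mu>0$.
\end{theorem}

\begin{corollary}\label{cor}
Under {\rm(A1)--(A4)}, the conclusions of Theorem \ref{thm2} hold in each of the following cases:
\begin{itemize}
\item[(i)] $N=1$ and $\inf|q|>0$, and then $\varphi\in C^1(\O)\cap C(\overline\O)$;
\item[(ii)] $\O=\R^2$, $q$ and $a$ are Lipschitz, $\dv q=0$ and $\inf|q|>0$;
\item[(iii)] $\tau$ is bounded.
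\end{itemize}
\end{corollary}

In \cite{CH,TZ} the test functions are also required to be continuous up to the boundary. We drop this requirement, as in \cite{C20}. It has no effect on $\lambda_\infty$, nor on $\lambda_p(\R^N)$, and in case (i) it has no effect on $\lambda_p(\O)$ because $\varphi\in C(\overline\O)$. So case (i) contains \cite[Theorem 1.4]{CH} and its extension in \cite{TZ}.

For a constant drift, Theorem \ref{thm2} gives the exact regularity threshold. Let $\omega$ be continuous and nondecreasing in $[0,1]$, with $\omega(0)=0$, $\omega>0$ in $(0,1]$, and $\omega(r)/r^2$ nonincreasing. Let $\mathcal C^\omega$ be the set of all $a\in C_b(\R^N)$ such that, for some $C$,
$$|a(x+z)+a(x-z)-2a(x)|\le C\omega(|z|)\quad\text{for all }x\in\R^N,\ |z|\le1.$$

\begin{theorem}\label{thm3}
Let $\O=\R^N$ with $N\ge2$, and let $q\ne0$ be constant.
\begin{itemize}
\item[(i)] If $\int_0^1r^{N-2}\omega(r)^{-1}dr=+\infty$, then the conclusions of Theorem \ref{thm2} hold for every $a\in\mathcal C^\omega$ and every $J$ satisfying {\rm(A2)} and {\rm(A4)}.
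\item[(ii)] If this integral is finite, then for every compactly supported convolution kernel satisfying {\rm(A2)} there is $a\in\mathcal C^\omega$ such that \eqref{eq} has no positive solution for $\lambda=\lambda_p(\R^N)$. If $N\ge4$, one can take $a\in C^\infty$ with all derivatives bounded.
\end{itemize}
\end{theorem}

For $\omega(r)=r^\alpha$ with $0<\alpha\le2$, the condition in (i) is $\alpha\ge N-1$. Thus the theorem of Coville and Hamel holds for Lipschitz potentials in $\R^2$ and for $C^{1,1}$ potentials in $\R^3$. These exponents cannot be lowered, and no smoothness is sufficient when $N\ge4$. For a general variable drift, we only know that (A5) is sufficient for the existence of an eigenfunction. Condition (A4) cannot be removed (Remark \ref{remtail}), but we do not claim that it is optimal.

Sections \ref{sec2} and \ref{sec3} contain the preliminaries and the Harnack type estimates. Theorems \ref{thm1} and \ref{thm2}, Proposition \ref{prop1} and Corollary \ref{cor} are proved in Section \ref{sec4}, and Theorem \ref{thm3} in Section \ref{sec5}.

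\section{Some preliminaries on supersolutions}\label{sec2}

From now on (A1)--(A3) are assumed, and $\|\cdot\|$ is the sup norm. We write $\L u=\int_\O J(\cdot,y)u(y)\,dy$, and $\L^\flat$, $\L^\sharp$ for the operators with kernels $J^\flat$, $J^\sharp$. For a Borel function $F\ge0$, set
$$G_\lambda F(x):=\int_0^{\tau(x)}e^{\lambda t}W_a(x,t)F(\Phi_tx)\,dt.$$
We shall often use the identity $W_b(x,t+s)=W_b(x,t)W_b(\Phi_tx,s)$.

\begin{lemma}\label{lemG}
Let $F$ be positive and continuous in $\O$, and bounded on bounded subsets. If $G_{\lambda'}F$ is locally bounded for some $\lambda'>\lambda$, then $v=G_\lambda F$ is positive and continuous, and $\partial_qv+(a+\lambda)v+F=0$.
\end{lemma}

\begin{proof}
The times $t>T$ contribute at most $e^{-(\lambda'-\lambda)T}G_{\lambda'}F$ to $v$. The integral over $[0,\min(T,\tau(x)))$ is continuous in $x$, by dominated convergence and the continuity of $\tau$. Hence $v$ is continuous. The equation follows by differentiating
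$$v(x)=\int_0^te^{\lambda s}W_a(x,s)F(\Phi_sx)\,ds+e^{\lambda t}W_a(x,t)v(\Phi_tx)$$
with respect to $t$.
\end{proof}

The next lemma shows that test functions only need to be differentiable along the orbits.

\begin{lemma}\label{lemreg}
Let $D\subset\O$ be open. Let $v>0$ and $\partial_qv$ be continuous in $D$, and assume that $\partial_qv+\int_DJ(\cdot,y)v(y)\,dy+(a+\lambda)v\le0$ in $D$. Then $\lambda\le\lambda_p(D)$.
\end{lemma}

\begin{proof}
If $N=1$ and $q$ has no zero, then $v\in C^1(D)$. Otherwise $q$ is locally Lipschitz, and we use Friedrichs' commutator argument (compare \cite[Lemma II.1]{DL}). Let $w$ and $\partial_qw$ be continuous with compact support in $D$. A change of variables along the flow gives $\dv(qw)=\partial_qw+w\dv q$ in the sense of distributions. So, for a standard mollifier $\eta_\sigma$,
\begin{multline*}
q\cdot\nabla(\eta_\sigma*w)(x)-\eta_\sigma*\partial_qw(x)\\
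=\int[w(y)-w(x)]\,\big\{(q(x)-q(y))\cdot\nabla\eta_\sigma(x-y)+\eta_\sigma(x-y)\dv q(y)\big\}\,dy,
\end{multline*}
because the expression in braces has zero integral in $y$. That expression is bounded in $L^1$ and supported in $B(x,\sigma)$. Hence $q\cdot\nabla(\eta_\sigma*w)\to\partial_qw$ uniformly as $\sigma\to0$.

Fix $\eps\in(0,1/2)$. Take a smooth, locally finite partition of unity $(\zeta_i)_{i\ge1}$ in $D$ with compact supports. Take a locally finite family of nonnegative functions $\xi_i\in C^\infty_c(D)$, with $\xi_i=1$ near the support of $\zeta_i$. Choose $c_i>0$ such that $c_i(2\xi_i+|q\cdot\nabla\xi_i|)\le2^{-i}\eps v$. Then choose $\sigma_i$ so small that $w_i=\eta_{\sigma_i}*(\zeta_iv)$ satisfies
$$|w_i-\zeta_iv|+|q\cdot\nabla w_i-\partial_q(\zeta_iv)|\le c_i\xi_i.$$
The smooth function $\varphi=\sum_i(w_i-c_i\xi_i)$ satisfies $(1-\eps)v\le\varphi\le v$ and $|q\cdot\nabla\varphi-\partial_qv|\le\eps v$. It is therefore a test function at level $\lambda-2\eps(1+\|a+\lambda\|)$. Let $\eps\to0$.
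\end{proof}

Let $\varphi$ be a test function in $D$ at level $\lambda$, extended by $0$. If the orbit of $x$ stays in $D$ during $[0,T]$, integration along it gives
\begin{equation}\label{mild}
\varphi(x)\ge\int_0^Te^{\lambda t}W_a(x,t)\L\varphi(\Phi_tx)\,dt+e^{\lambda T}W_a(x,T)\varphi(\Phi_Tx).
\end{equation}
Accordingly, we call \emph{$\lambda$-supersolution} any Borel function $u:\O\to[0,+\infty]$ which is neither zero almost everywhere nor identically $+\infty$, and which satisfies
$$u\ge G_\lambda\L u\quad\text{everywhere in }\O.$$
Test functions in $\O$ and nontrivial nonnegative solutions of \eqref{eq} are $\lambda$-supersolutions.

Write $M(z,R)=\int_{\O\cap B(z,R)}u$. If $B(z,r)\subset\O$ and $r\le\delta_0/4$, the orbits starting in $B(z,r/2)$ stay in $B(z,r)$ up to time $t_r=r/(2\|q\|+1)$. By (A2), every $\lambda$-supersolution then satisfies
\begin{equation}\label{basic}
u\ge\kappa_0\Big(\int_0^{t_r}e^{(\lambda-\|a\|)t}dt\Big)M(z,3\delta_0/4)\quad\text{in }B(z,r/2).
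\end{equation}
By \eqref{mild}, the same holds for test functions in any $D\supset B(z,r)$.

\begin{lemma}\label{lemsup}
The numbers $\lambda_p(\O)$ and $\lambda_\infty$ are finite, and there is a $\lambda_\infty$-supersolution.
\end{lemma}

\begin{proof}
The constant $1$ is a test function at level $-\sup(a+\L1)$. Fix $B(z,r)\subset\O_1$ with $r\le\delta_0/4$. Integrating \eqref{basic} over $B(z,r/2)$ bounds from above the level of any test function in $\O_1$. So both numbers are finite.

Let $\varphi_n$ be a test function in $\O_n$ at level $\lambda_\infty-1/n$, extended by $0$ and normalized by $\int_{B(z,r/2)}\varphi_n=1$. By \eqref{basic}, $\varphi_n\ge c>0$ in $B(z,r/2)$. Thus $u=\liminf_n\varphi_n$ satisfies $u\ge c$ in this ball, and $\int_{B(z,r/2)}u\le1$ by Fatou's lemma. For $x\in\O$ and $T<\tau(x)$, inequality \eqref{mild} holds for $\varphi_n$ when $n$ is large. Applying Fatou's lemma and letting $T\to\tau(x)$ gives $u\ge G_{\lambda_\infty}\L u$.
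\end{proof}

\section{Harnack type a priori estimates}\label{sec3}

Put $\delta=\delta_0/4$, and fix $\rho\in C_c^\infty(B(0,\delta))$ with $0\le\rho\le1$ and $\rho=1$ in $B(0,\delta/2)$. With a $\lambda$-supersolution $u$ we associate
$$U(x):=\int_\O\rho(x-y)u(y)\,dy,\qquad F:=\L u.$$
In this section the constants may depend on $\lambda$ and on the data, but not on $u$. The first lemma concerns local averages. It relies on a chain argument of the kind used in \cite[Section 3]{CH}.

\begin{lemma}\label{lemweak}
The functions $U$ and $F$ are positive, finite and continuous in $\O$. There are $C,\mu>0$, and $C_R>0$ for each $R>0$, such that, for all $x,y\in\O$,
\begin{gather}
U(y)\le Ce^{\mu|x-y|}U(x),\qquad M(x,R)\le C_RU(x),\label{H1}\\
\kappa_0U\le F\le CU,\qquad\L F\le CF.\label{H2}
\end{gather}
Moreover, $\nabla\log U$ is bounded by $C$ and Lipschitz continuous in $\O$.
\end{lemma}

\begin{proof}
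Use (A1) with step $\delta/4$; we may assume $r\le\delta/4$. Integrating \eqref{basic} gives $M(z_i,r/2)\ge c_1M(z_i,3\delta)$ for $0<i<k$, with some $c_1\in(0,1)$. Also, $U(x)\ge M(z_1,r/2)$ and $M(z_i,3\delta)\ge M(z_{i+1},2\delta)$. Hence $U(x)\ge c_1^{k-1}M(y,2\delta)$, and so
\begin{equation}\label{chain}
U(y)\le M(y,2\delta)\le Ce^{\mu|x-y|}U(x).
\end{equation}
The inequality $\kappa_0U\le F$ is immediate from (A2). Since $u$ is finite somewhere, so is $F$, and therefore so is $U$. By \eqref{chain}, $U$ is finite everywhere. It is positive because $u$ is not zero almost everywhere.

Covering $\O$ by the balls of radius $2\delta$ centred at a maximal $\delta$-separated subset, we deduce from \eqref{chain} both \eqref{H1} and
\begin{equation}\label{expint}
\int_\O e^{-(\mu+1)|x-y|}u(y)\,dy\le CU(x).
\end{equation}
The first and second derivatives of $U$ are bounded in $B(x,1)$ by $CM(x,1+\delta)\le C'U(x)$. This gives the assertion on $\nabla\log U$.

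By \eqref{expint}, $\L^\flat u\le CU$. Next, let $z_1$ be the first interior point of a chain starting at $x$. In $B(z_1,r)$ one has $\L u\ge\kappa_1^{-1}\L^\sharp u(x)$. As for \eqref{basic}, it follows that $u\ge c\,\L^\sharp u(x)$ in $B(z_1,r/2)$. Hence $\L^\sharp u(x)\le CU(x)$, and $F\le CU$. Furthermore, $\L^\flat U\le CU$ by \eqref{H1}, and $\L^\sharp U\le C\L^\sharp u$ by Fubini's theorem and the last inequality of (A2). Thus $\L F\le CF$.

Finally, for $x'$ near $x$, the functions $J(x',\cdot)u$ are dominated by the integrable function $\big(Ce^{-(\mu+1)|x-\cdot|}+\kappa_1J^\sharp(x,\cdot)\big)u$. They converge locally in measure to $J(x,\cdot)u$ as $x'\to x$. So $F$ is continuous.
\end{proof}

We now make a ground state transform with the average $U$ rather than with $u$ itself. Set
\begin{equation}\label{defb}
b:=a+\lambda+q\cdot\nabla\log U,\qquad\text{so that}\qquad W_b(x,t)=e^{\lambda t}W_a(x,t)\frac{U(\Phi_tx)}{U(x)}.
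\end{equation}
Then $\|b\|\le C$, and $I_b=G_\lambda U/U\le u/(\kappa_0U)$. By \eqref{H1},
\begin{equation}\label{Ib}
\int_{\O\cap B(x,R)}I_b\le C_R\quad\text{for all }x\in\O\text{ and }R>0.
\end{equation}
Under (A5), this averaged bound improves to exponential decay on every orbit. The last step of the proof is Datko's argument \cite{D} for passing from integrability to exponential stability.

\begin{lemma}\label{lemstrong}
Assume {\rm(A5)}. There are $C,\gamma>0$ such that, for every $\lambda$-supersolution $u$,
$$e^{\lambda t}W_a(x,t)F(\Phi_tx)\le Ce^{-\gamma t}F(x)\quad\text{for all }x\in\O,\ 0\le t<\tau(x).$$
\end{lemma}

\begin{proof}
By \eqref{H2} and \eqref{defb}, it is enough to show that $W_b(x,t)\le Ce^{-\gamma t}$. For $y\in S(x,t)$, \eqref{H1} gives
$$W_b(y,t)\ge c\,W_b(x,t)\,\frac{W_a(y,t)}{W_a(x,t)}.$$
Integrating in $y$ and $t$, and using \eqref{Ib}, we get
$$\int_0^{\tau(x)}m(x,t)W_b(x,t)\,dt\le C_1.$$
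Since $m$ is bounded for $t\le1$, (A5) provides $T>1$, independent of $u$, such that $\int_1^Tm(x,t)\,dt\ge2C_1$ whenever $\tau(x)>T$. For each such $x$ there is then $t(x)\in[1,T]$ with $W_b(x,t(x))\le1/2$.

Given $x$ and $t<\tau(x)$, apply this repeatedly along the orbit as long as the remaining time exceeds $T$. The process stops after finitely many steps, and their number is at least $(t-T)/T$. Hence $W_b(x,t)\le e^{T\|b\|}2^{1-t/T}$.
\end{proof}

\begin{remark}
If $\O=\R^N$, $q$ is constant and (A5) holds, then every positive solution of \eqref{eq} satisfies the pointwise Harnack inequality $u(y)\le Ce^{\mu|x-y|}u(x)$. Indeed, \eqref{mild} is then an equality. Its last term is at most $Ce^{-\gamma T}U(x)\,(u/U)(x+Tq)$, which tends to $0$ in $L^1_{loc}$ by \eqref{H1}. So $u=G_\lambda F$ almost everywhere. Lemmas \ref{lemweak} and \ref{lemstrong} then give $cU\le u\le CU$ almost everywhere, hence everywhere by continuity.
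\end{remark}

\section{Principal eigenvalues in growing domains}\label{sec4}

\subsection{The largest gap: proof of Theorem \ref{thm1}}

\emph{Step 1: the gap is at most $h_X(q)$.} Let $a\in X$ and $\lambda=\lambda_\infty$. Take the supersolution $u$ of Lemma \ref{lemsup}, and let $U$, $F$, $b$ be as in Section \ref{sec3}. Since $\nabla\log U$ is bounded and Lipschitz, $b\in X$. By \eqref{Ib}, $b$ satisfies \eqref{adm1}.

Let $\eps>0$ and let $K\subset\O$ be compact. There is a test function $\varphi$ at level $\lambda-\eps$ in some $\O_n\supset K$. If the orbit of $x$ stays in $K$ during $[0,t]$, then \eqref{mild} gives
$$e^{(\lambda-\eps)t}W_a(x,t)\le\max_K\varphi\,/\min_K\varphi.$$
By \eqref{defb}, $b-\eps$ satisfies \eqref{adm2}. So $b-\eps$ is admissible for every $\eps>0$.

It follows that $I_{b-s}$ is locally bounded for every $s>h_X(q)$, and so is $G_{\lambda-s}F\le CUI_{b-s}$. For each such $s$, Lemma \ref{lemG} applies to $v=G_{\lambda-s}F$. Since $v\le G_\lambda F\le u$,
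$$\partial_qv+\L v+(a+\lambda-s)v=\L v-\L u\le0.$$
Lemma \ref{lemreg} yields $\lambda_p(\O)\ge\lambda_\infty-s$.

\medskip
For the converse, let $0\le s<h_X(q)$; there is nothing to prove if $h_X(q)=0$. Choose an admissible $b\in X$ for which $I_{b-s}$ is not locally bounded. Fix a smooth radial function $j$ with $\mathbf 1_{B(0,1)}\le j\le\mathbf 1_{B(0,2)}$, and take
$$a=b,\qquad J(x,y)=\kappa L^{-N}j\Big(\frac{x-y}{L}\Big),\qquad L\ge8.$$
By \eqref{adm1} and a covering argument, we can fix $\kappa>0$ such that $\L I_b\le1$ for all $L\ge8$. Let $\eps>0$.

\medskip
\emph{Step 2: $\lambda_\infty\ge-\eps$.} Given $D\Subset\O$, take $\zeta\in C_c(\O)$ with $0\le\zeta\le1$ and $\zeta=1$ in $D$. Set
$$v(x)=\int_0^{\tau(x)}W_{b-\eps}(x,t)\min_{0\le\sigma\le t}\zeta(\Phi_\sigma x)\,dt.$$
The integrand, extended by $0$, is continuous in $x$. By \eqref{adm2} it is at most $C_Ke^{-\eps t}$, where $K$ is the support of $\zeta$. So $v$ is continuous. As in Lemma \ref{lemG}, $v>0$ and $\partial_qv+(b-\eps)v+1=0$ in $D$. Since $\L v\le\L I_b\le1$, Lemma \ref{lemreg} gives $\lambda_p(D)\ge-\eps$.

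\medskip
\emph{Step 3: $\lambda_p(\O)\le-s+\eps$ for large $L$.} Suppose that $\varphi$ is a test function in $\O$ at level $\lambda=-s+\eps$. Use (A1) with step $1$ and $r\le1$, and fix $x_0\in\O$. From a chain joining $x$ to $x_0$, select points $p_1=z_1,\dots,p_n=z_{k-1}$ with
$$|p_i-p_{i+1}|\le L/4,\qquad n\le2+8\ell(1+|x-x_0|)/L.$$
Apply \eqref{basic} to $\varphi$, with $\delta_0=L$ and $\kappa_0=\kappa L^{-N}$. It gives $M(p_i,r/2)\ge\theta M(p_i,3L/4)$, where $\theta=cL^{-N}<1$ and $c$ is independent of $L$ and $\varphi$. Therefore
$$\L\varphi(x)\ge\kappa_0M(p_1,r/2)\ge\kappa_0\theta^nM(x_0,1)\ge c'e^{-\eps_L|x|},\qquad\eps_L:=\frac{8\ell}{L}\log\frac1\theta,$$
where $c'>0$ is independent of $x$. Since $\eps_L\to0$ as $L\to+\infty$, we may choose $L$, independently of $\varphi$, so that $\eps_L\|q\|\le\eps$. Using $|\Phi_tx|\le|x|+\|q\|t$, we obtain
$$\varphi(x)\ge G_\lambda\L\varphi(x)\ge c'e^{-\eps_L|x|}I_{b-s}(x).$$
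This contradicts the choice of $b$.

Steps 2 and 3 give $\lambda_\infty-\lambda_p(\O)\ge s-2\eps$, which completes the proof.\qed

\subsection{Proof of Proposition \ref{prop1}}

(i) Let $b$ be admissible, $s>0$ and $K=[\alpha,\beta]\subset\O$. If an orbit leaves $K$ through $\beta$, then $q(\beta)>0$. In that case $I_b(\beta)<+\infty$, because the points just to the left of $\beta$ flow to $\beta$, and $I_b$ is finite almost everywhere. The same holds for $\alpha$. By \eqref{adm2}, $I_{b-s}\le C_K(1/s+A)$ in $K$, where $A$ is the largest value of $I_b$ at an endpoint through which some orbit leaves ($A=0$ if there is none).

\medskip
(ii) Let $b\in BUC$ be admissible and $s>(N-1)\chi(q)$. We first claim that
\begin{equation}\label{qI}
|q(x)|\,I_{b-s}(x)\le C\quad\text{at every point where }q(x)\ne0.
\end{equation}
Choose $\chi'>\chi(q)$ and $\eps>0$ with $(N-1)\chi'+\eps\le s$, and $A$ with $\Lip(\Phi_t)\le Ae^{\chi't}$ for $t\ge0$. Choose $\theta\in(0,1)$ such that $|b(x)-b(y)|\le\eps$ whenever $|x-y|\le A\theta$. Fix $t_0\in(0,1]$ with $e^{t_0\Lip q}\le3/2$.

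By Gronwall's lemma, $|q(\Phi_\sigma x)-q(x)|\le|q(x)|/2$ for $0\le\sigma\le t_0$. So the arc $\{\Phi_\sigma x\,|\,0\le\sigma\le t_0\}$ advances by at least $t_0|q(x)|/2$ in the direction of $q(x)$. Its neighbourhood $\Gamma_t$ of radius $\theta e^{-\chi't}$ therefore has volume at least $c|q(x)|e^{-(N-1)\chi't}$. The orbit of any $y\in\Gamma_t$ stays within $A\theta$ of the orbit of some point of the arc up to time $t$. Hence
$$W_b(y,t)\ge e^{-\eps t-2\|b\|}W_b(x,t)\quad\text{for }y\in\Gamma_t.$$
Integrating over $y\in\Gamma_t\subset B(x,\|q\|+1)$ and $t>0$, and using \eqref{adm1}, we get \eqref{qI}.

Now let $x$ belong to a compact set $K$. Let $t_1\in[0,+\infty]$ be the first time at which $|q(\Phi_tx)|\ge e^{-st}$. Until then the orbit stays in $K'=K+\overline{B(0,1/s)}$. By \eqref{adm2} and \eqref{qI},
$$I_{b-s}(x)\le C_{K'}/s+C_{K'}e^{-st_1}I_{b-s}(\Phi_{t_1}x)\le C_{K'}(1/s+C),$$
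where the term containing $t_1$ is absent if $t_1=+\infty$. Thus $h_{BUC}(q)\le(N-1)\chi(q)$.

For $q=(1,\tanh x_2,\dots,\tanh x_N)$, the matrix $D\Phi_t$ is diagonal with entries in $[1,e^t]$, and the value $e^t$ is reached on the $x_1$-axis. So $\chi(q)=1$. Let $b=\dv q-\eps$. Liouville's formula gives
$$\int_{B(z,1)}W_b(y,t)\,dy=e^{-\eps t}\,|\Phi_tB(z,1)|\le Ce^{-\eps t}(1+t)^N,$$
so \eqref{adm1} holds. Condition \eqref{adm2} holds because $q_1=1$. On the axis, $b=N-1-\eps$, and $I_{b-s}=+\infty$ there for $s\le N-1-\eps$. Hence $h_{BUC}(q)\ge N-1$.

\medskip
(iii) If $\tau$ is finite, it is locally bounded, and so is every $I_b$. Otherwise $\tau\equiv+\infty$. For $b\in BUC$ and $\eps>0$ there is then $\theta>0$ such that $I_{b-\eps}(x)\le I_b(y)$ whenever $x,y\in\O$ and $|x-y|\le\theta$. Averaging in $y$ and using \eqref{adm1}, we see that $I_{b-\eps}$ is locally bounded.

Finally, let $q=e_1$ in $\R^N$ with $N\ge2$, and write $x=(x_1,x')$. For $A>1$, set
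$$b(x)=A\big(1-e^{x_1^2}|x'|\big)^+-1.$$
An orbit with $x'\ne0$ spends a time at most $2\sqrt{\log^+(1/|x'|)}$ in the set $\{b>-1\}$. So $I_b(x)\le\exp\big(2A\sqrt{\log^+(1/|x'|)}\big)$, and $b$ is admissible. Since $b=A-1$ on the axis, $h_{C_b}(e_1)\ge A-1$, and $A$ is arbitrary.\qed

\subsection{Existence of an eigenfunction: proofs of Theorem \ref{thm2} and Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{thm2}]
We use the classical device of applying a fixed point theorem to a normalized positive operator on a cone, here the cone of supersolutions. Let $\lambda=\lambda_\infty$, $G=G_\lambda$ and $\T=\L G$. By Lemmas \ref{lemweak} and \ref{lemstrong}, there are $C_0,\mu,\gamma>0$ such that, for every $\lambda$-supersolution $u$, the continuous function $F=\L u$ satisfies
\begin{equation}\label{K}
\begin{gathered}
F(y)\le C_0e^{\mu|x-y|}F(x),\qquad e^{\lambda t}W_a(x,t)F(\Phi_tx)\le C_0e^{-\gamma t}F(x),\\
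\L F\le C_0F,\qquad\T F\le F,
\end{gathered}
\end{equation}
for all $x,y\in\O$ and $0\le t<\tau(x)$. Fix $x_0\in\O$. Let $\K$ be the set of nonnegative $F\in C(\O)$ which satisfy \eqref{K} and $F(x_0)=1$. This set is convex, and it is non-empty by Lemma \ref{lemsup}. By Fatou's lemma, it is closed for the locally uniform convergence.

Let $F\in\K$. Then $0<GF\le C_0F/\gamma$ and $GF\ge G\L(GF)$. So $GF$ is a $\lambda$-supersolution, and $\T F$ is continuous and satisfies \eqref{K}. The first inequality of \eqref{K} bounds $F$, and then $GF$, from below near $x_0$. Hence $c\le\T F(x_0)\le1$, with $c>0$ independent of $F$. Thus
$$\mathcal N(F):=\T F/\T F(x_0)$$
defines a map from $\K$ into $\K$.

By (A2), (A4) and \eqref{K}, for $F\in\K$,
$$\int_{\O\setminus B(x,R)}J(x,y)F(y)\,dy\le\Big(C\int_{|z|\ge R}e^{-|z|}dz+\eps(R)C_0^2\Big)F(x).$$
Consequently,
$$\T F(x)-\int_{\O\cap B(0,R)}J(x,y)\,GF(y)\,dy\longrightarrow0\quad\text{as }R\to+\infty,$$
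uniformly for $F\in\K$ and $x$ in compact sets. The functions $GF$ are uniformly bounded in $\O\cap B(0,R)$. The continuity assumption in (A2) now shows that $\T(\K)$ is equicontinuous at every point. It is also locally bounded, so $\mathcal N(\K)$ is relatively compact in $C(\O)$.

If $F_n\to F$ in $\K$, then $GF_n\to GF$ pointwise, by the second inequality of \eqref{K} and dominated convergence. Then $\T F_n\to\T F$ pointwise by the tail estimate, and locally uniformly by equicontinuity. So $\mathcal N$ is continuous. The Schauder--Tychonoff theorem, applied in the closed convex hull of $\mathcal N(\K)$, gives $F\in\K$ and $\nu\in(0,1]$ with $\T F=\nu F$.

Set $\varphi=GF$. Lemma \ref{lemG} applies with $\lambda'=\lambda+\gamma/2$, and
$$\partial_q\varphi+\L\varphi+(a+\lambda)\varphi=-(1-\nu)F\le-\frac{(1-\nu)\gamma}{C_0}\,\varphi.$$
By Lemma \ref{lemreg},
$$\lambda_\infty\ge\lambda_p(\O)\ge\lambda_\infty+(1-\nu)\gamma/C_0.$$
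Hence $\nu=1$, $\lambda_p(\O)=\lambda_\infty$, and $\varphi$ solves \eqref{eq}. The upper bound on $\varphi$ follows from the first two inequalities of \eqref{K}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We check (A5). In case (iii) the infimum is over the empty set for large $T$.

In case (i), take $R=\|q\|+1$. For $t<\tau(x)-1$ and $0<\sigma<1$, the point $y=\Phi_\sigma x$ belongs to $S(x,t)$, and $W_a(y,t)\ge e^{-2\|a\|}W_a(x,t)$. So $m(x,t)\ge e^{-2\|a\|}\inf|q|$, and (A5) holds. By the equation, $\varphi'$ is bounded on bounded sets, so $\varphi\in C(\overline\O)$.

In case (ii), write $(-q_2,q_1)=\nabla H$, and let $\Psi_\sigma$ be the flow of the bounded Lipschitz field $\nabla H/|\nabla H|^2$. Then $H(\Psi_\sigma x)=H(x)+\sigma$. For $|\sigma|\le1$, both the sup norm and the Lipschitz constant of $\Psi_\sigma-\mathrm{id}$ are at most $C|\sigma|$. The Lipschitz curve $\Gamma(t)=\Psi_\sigma\Phi_tx$ lies in a level set of $H$, so $\Gamma'$ is parallel to $q(\Gamma)$ almost everywhere. Also $|\Gamma'-q(\Gamma)|\le C|\sigma|$. Hence
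$$\Psi_\sigma\Phi_tx=\Phi_{\vartheta(t)}\Psi_\sigma x,\qquad\text{with }\vartheta(0)=0\text{ and }|\vartheta'-1|\le C|\sigma|.$$
Let $t\ge1$, $|\sigma|<1/t$, $0<s<1$ and $y=\Phi_s\Psi_\sigma x$. Since $a$ is bounded and Lipschitz, the last formula gives
$$|y-x|\le C,\qquad|\Phi_ty-\Phi_tx|\le C,\qquad W_a(y,t)\ge c\,W_a(x,t).$$
The Lipschitz map $(s,\sigma)\mapsto y$ has Jacobian $\nabla H\cdot\partial_\sigma y=1$. It is one-to-one, because $H(y)$ determines $\sigma$ and a planar field without zeros has no closed orbit. These points $y$ thus fill a set of area $2/t$. So $m(x,t)\ge c/t$ for $t\ge1$ if $R$ is large, and (A5) holds.
\end{proof}

\begin{remark}\label{remtail}
Condition (A4) cannot be removed, even for $\O=\R$ and $q=1$. Take the convolution kernel $j(z)=\frac14(1+|z|)^{-3/2}$, which has mass $1$, and let $V(x)=(1+|x|)^{-1/4}$. We claim that there is no positive $\varphi\in C^1(\R)$, with $j*\varphi$ finite, such that $E:=\varphi'+j*\varphi-\varphi$ has a constant sign and $|E|\ge cV\varphi$ for some $c>0$.

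Indeed, $P(R)=\int\varphi(x)(R+|x|)^{-3/2}dx$ is finite and nonincreasing for $R\ge1$. Let $\zeta_R=\zeta(\cdot/R)$, where $\zeta$ is smooth and $\mathbf 1_{[-1,1]}\le\zeta\le\mathbf 1_{[-2,2]}$. Then $|-\zeta_R'+j*\zeta_R-\zeta_R|\le CR(R+|x|)^{-3/2}$. Testing $E$ against $\zeta_R$ gives $\int_{-R}^R\varphi\le CR^{5/4}P(R)$. Hence
$$P(R)\le C\sum_{k\ge0}(2^kR)^{-3/2}\int_{-2^kR}^{2^kR}\varphi\le CR^{-1/4}P(R),$$
which is impossible for large $R$.

For the potential $-1$, the claim and the test function $1$ give $\lambda_p(\R)=0$. Then $\lambda_p((-n,n))\to0$, by Theorem \ref{thm1} and Proposition \ref{prop1}. For $a=-1-V$, translating these intervals to infinity gives $\lambda_p(\R)\le0$, and the test function $1$ gives $\lambda_p(\R)\ge0$. By the claim, this eigenvalue has no positive eigenfunction.
\end{remark}

\section{The threshold for a constant drift: proof of Theorem \ref{thm3}}\label{sec5}

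After a rotation and a division by $|q|$, we may assume that $q=e_1$. We write $x=(x_1,x')$ with $x'\in\R^{N-1}$.

\subsection{Existence}

Take $R=1$ in (A5). The set $S(x,t)$ contains the points $x+(\sigma,z')$ with $|\sigma|<1/2$ and $|z'|<1/2$. The shift by $\sigma e_1$ changes $W_a$ by a factor at least $e^{-\|a\|}$. By the arithmetic-geometric mean inequality,
$$W_a(x+(0,z'),t)+W_a(x-(0,z'),t)\ge2e^{-Ct\omega(|z'|)}W_a(x,t).$$
So $m(x,t)\ge c\int_{|z'|<1/2}e^{-Ct\omega(|z'|)}dz'$ for all $x$. The integral of the right-hand side over $t>0$ is a positive multiple of $\int_0^{1/2}r^{N-2}\omega(r)^{-1}dr=+\infty$. Thus (A5) holds, and Theorem \ref{thm2} gives part (i).

\subsection{Nonexistence}

As in the drift-free examples of \cite{C10,SZ}, the obstruction is a sharp maximum of $a$, here placed along a whole orbit. The additional difficulty is to exclude solutions which decay downstream fast enough to compensate for it.

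Let $J(x,y)=j(x-y)$, with $j$ supported in $B(0,\delta_1)$. Since $j\ge\kappa_0$ near $0$, the function $\xi\mapsto\int j(z)e^{\xi\cdot z}dz-2\xi_1$ has a minimum point $\xi\in\R^N$. Set
$$\tilde j(z)=j(z)e^{\xi\cdot z},\qquad\beta=\int\tilde j,\qquad\text{so that}\qquad\int z\,\tilde j(z)\,dz=2e_1.$$
We take $a(x)=\xi_1-g(x')$. For $\varphi=e^{-\xi\cdot x}w$, equation \eqref{eq} becomes
\begin{equation}\label{eqw}
\partial_1w+\tilde j*w+(\lambda-g(x'))w=0\quad\text{in }\R^N.
\end{equation}
We shall choose $g$ so that $\lambda_p(\R^N)\ge0$ and \eqref{eqw} has no positive solution for any $\lambda\ge0$.

\medskip
\emph{Step 1: the potential.} Let $\eta\ge0$ be smooth, compactly supported in $\{1/4<|x'|<2\}$, and equal to $1$ for $1/2\le|x'|\le1$. Put
$$g_0(x')=\sum_{k\ge0}\omega(2^{-k})\,\eta(2^kx').$$
At most three terms are nonzero at each point. The function $g_0$ is continuous, smooth away from $0$, and $g_0(0)=0$. For $|x'|\le1$ one has $g_0(x')\ge\omega(|x'|)$, so $1/g_0$ is integrable near $0$ in $\R^{N-1}$. The second difference of the $k$-th term with increment $z'$, $|z'|\le1$, is at most
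$$C\omega(2^{-k})\min(1,4^k|z'|^2)\le C\omega(|z'|),$$
by the monotonicity of $\omega$ and of $\omega(r)/r^2$. So $g_0$ has second-order modulus $C\omega$. If $N\ge4$, we may take $g_0=|x'|^2$ instead.

Let $g_1$ be smooth, with $\beta\le g_1\le2\beta$, $g_1=2\beta$ for $|x'|\le2\delta_1+1$, and $g_1=\beta$ for $|x'|\ge R_0:=2\delta_1+2$. Let $\zeta$ be smooth and supported in the unit ball, with $0\le\zeta\le1$ and $\zeta=1$ near $0$. For $\eps\in(0,1)$, set
$$g=\zeta(\cdot/\eps)\,g_0+(1-\zeta(\cdot/\eps))\,g_1.$$
Since $r^2\le C\omega(r)$, we have $a\in\mathcal C^\omega$. If $g_0=|x'|^2$, then $a$ is smooth with bounded derivatives. As $g\ge\min(g_0,2\beta)$ for $|x'|<\eps$, we can fix $\eps$ such that
$$2\delta_1\|\tilde j\|\int_{|x'|<\eps}\frac{dx'}{g(x')}\le\frac12.$$

\emph{Step 2: $\lambda_p(\R^N)\ge0$.} We have $\tilde j*(1/g)\le1$ in $\R^N$. Indeed, if $|x'|\ge\delta_1+1$, the convolution only involves points where $g\ge\beta$. If $|x'|<\delta_1+1$, the region $|y'|<\eps$ contributes at most $1/2$, and so does the remaining region, where $g=2\beta$. For $\sigma>0$, the function $w=1/(g+\sigma)$ therefore satisfies
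$$\partial_1w+\tilde j*w-(\sigma+g)w\le0.$$
Lemma \ref{lemreg}, applied to $e^{-\xi\cdot x}w$, gives $\lambda_p(\R^N)\ge-\sigma$.

\medskip
\emph{Step 3: the fastest decay rate of a solution.} Suppose that $w>0$ solves \eqref{eqw} for some $\lambda\ge0$. As in the classical Liouville type arguments for translation invariant equations, we maximize a logarithmic derivative.

Apply Lemma \ref{lemweak} to \eqref{eqw}, and write $U=\rho*w$. Since $\tau\equiv+\infty$, the supersolution inequality and \eqref{H1}--\eqref{H2} give $w\ge cU$ and $\tilde j*w\le CU$. Hence
$$\theta:=\sup_{\R^N}\frac{-\partial_1w}{w}=\sup_{\R^N}\Big(\frac{\tilde j*w}{w}+\lambda-g\Big)$$
is finite. Evaluating at the origin, where $g=0$, shows that $\theta>\lambda\ge0$.

The coefficients of \eqref{eqw} do not depend on $x_1$. By the equation, $\partial_1w$ has a continuous derivative in $x_1$ and is itself a solution. So $v=\theta w+\partial_1w$ is a nonnegative solution. Its average $Z=\rho*v=\theta U+\partial_1U$ satisfies
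$$v\ge cZ,\qquad Z(y)\le Ce^{\mu|x-y|}Z(x),$$
by Lemma \ref{lemweak}, or trivially if $v\equiv0$.

Choose points $x_n$ with $v(x_n)/w(x_n)\to0$. At these points, for large $n$,
$$\frac{\tilde j*w}{w}=\theta-\lambda+g-\frac vw\ge\frac{\theta-\lambda}{2}.$$
So $w(x_n)\le CU(x_n)$, and $Z(x_n)/U(x_n)\to0$. The exponential bounds on $Z$ and $U$ propagate this to balls. With $f=\log U$, we obtain
\begin{equation}\label{slope}
\partial_1f+\theta=Z/U\longrightarrow0\quad\text{uniformly in }B(x_n,R),\text{ for every }R>0.
\end{equation}

\emph{Step 4: a contradiction away from the axis.} In the region $\Sigma=\{|x'|>R_0+\delta\}$, the function $U$ solves \eqref{eqw} with $g=\beta$. Dividing by $U$ and using $e^s-1\ge s$ and $\lambda\ge0$, we get
$$0\ge\partial_1f(x)+\int\tilde j(z)\big(f(x-z)-f(x)\big)\,dz\quad\text{for }x\in\Sigma.$$
Let $Q\subset\Sigma$ be a ball of radius $L\ge1$, and let $p$ be the mean of $\nabla f$ over $Q$. Since $\nabla f$ is bounded, the mean of $f(\cdot-z)-f$ over $Q$ is $-z\cdot p+O(1/L)$, uniformly for $|z|\le\delta_1$. Averaging the inequality over $Q$ gives
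$$0\ge p_1-2p_1-C/L,\qquad\text{that is,}\qquad p_1\ge-C/L,$$
where $C$ is independent of $Q$ and $L$.

For fixed $L$, such a ball can be found within a distance of $x_n$ which is bounded independently of $n$. Letting $n\to+\infty$ and using \eqref{slope}, we obtain $\theta\le C/L$. Since $L$ is arbitrary, this contradicts $\theta>0$.

So \eqref{eq} has no positive solution for any $\lambda\ge0$. By Step 2, it has none for $\lambda=\lambda_p(\R^N)$. This proves part (ii).\qed

\end{document}
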